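\documentclass[british]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\WAP}{WAP}
\DeclareMathOperator{\spn}{span}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\title[Compactifications of algebraic groups in arbitrary characteristic]{Semigroup compactifications of algebraic groups in arbitrary characteristic}
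\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Leibtag proved that, for a connected affine algebraic group over a local field of characteristic zero, closedness of all continuous homomorphic images, decomposability of all unitary representations into pieces that are mixing modulo their kernels, and the Eberlein property are equivalent. We prove this over every local field, extend it to disconnected groups and to finite products over different fields, and give an algebraic criterion. We also remove the restriction on the characteristic from the minimality theorem of Bader and Leibtag. In contrast, the identity $sG=Gs$ in the weakly almost periodic compactification, on which the proof in characteristic zero rests, fails for a connected unipotent group over every local field of positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}

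This paper concerns three properties of a locally compact group $G$. They are known to be equivalent for connected affine algebraic groups over local fields of characteristic zero. We remove the assumptions on the characteristic and on connectedness.

The first property is topological. The group $G$ is \emph{sealed} if its image under any continuous homomorphism to a Hausdorff topological group is closed. It is \emph{minimal} if it has no strictly coarser Hausdorff group topology. Bader and Gelander \cite{BG} showed that semisimple groups over arbitrary local fields are sealed. Bader and Leibtag \cite{BL} determined the minimal and the sealed connected algebraic groups in characteristic zero, and suggested that this restriction might be removable \cite[\S1.2]{BL}.

The second property belongs to representation theory. A unitary representation $\pi$ is \emph{mixing modulo its kernel} if its matrix coefficients lie in $C_0(G/\ker\pi)$. We ask that every unitary representation be a direct sum of such representations and finite-dimensional ones. For simple groups this follows from the theorem of Howe and Moore \cite{HM}, who also studied decay modulo the projective kernel for irreducible representations of general algebraic groups.

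The third property is one of approximation. The group $G$ is \emph{Eberlein} if the algebra $B(G)$ of matrix coefficients of unitary representations is uniformly dense in the algebra $\WAP(G)$ of weakly almost periodic functions. Noncompact abelian groups are never Eberlein \cite{Rudin59,Ramirez}, whereas connected semisimple Lie groups with finite centre are \cite{Veech}; see also \cite{Chou}.

Mayer \cite{Mayer} related these properties for connected locally compact groups. Leibtag \cite{L} proved that they are equivalent for connected affine algebraic groups over local fields of characteristic zero. Our main result is the following extension. The \emph{split unipotent radical} of a connected group is its largest split unipotent normal subgroup.

\begin{mthm}\label{mthm:main}
Let $(K_v)_{v\in\Sigma}$ be finitely many local fields, of arbitrary characteristics, and let $\mathbf G_v$ be a smooth affine algebraic $K_v$-group with identity component $\mathbf G_v^\circ$. Put
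\[
 G=\prod_v\mathbf G_v(K_v),\qquad G^\circ=\prod_v\mathbf G_v^\circ(K_v).
\]
The following are equivalent:
\begin{enumerate}
\item $G$ is sealed.
\item Every unitary representation of $G^\circ$ is a Hilbert direct sum of representations, each of which is finite-dimensional or mixing modulo its kernel.
\item $G$ is Eberlein.
\item Every quotient of $G^\circ$ by a closed normal subgroup has compact centre.
\item For every $v$, with $\mathbf R_v$ the split unipotent radical of $\mathbf G_v^\circ$, the group $(\mathbf G_v^\circ/\mathbf R_v)(K_v)$ has compact centre and the $\mathbf G_v^\circ(K_v)$-module $\Lie\mathbf R_v$ has no trivial composition factor.
\end{enumerate}
\end{mthm}

For one connected group in characteristic zero, this is the main theorem of \cite{L} together with the criterion of \cite{BL}. That criterion is phrased in terms of vectors fixed by a Levi factor, and in this form it is false in characteristic $p$. Indeed, $\SL_p(k)$ fixes no nonzero vector of $V=\Mat_p(k)/k$, yet the trace maps $V\rtimes\SL_p(k)$ onto $k$. The other main theorem of \cite{BL} extends without change.

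\begin{mthm}\label{mthm:minimal}
A group $G$ as in Theorem~\ref{mthm:main} is minimal if and only if $Z(G^\circ)$ is compact.
\end{mthm}

Let $w(G)$ be the weakly almost periodic compactification. Following \cite{L}, call $G$ \emph{compactification-centric} if $sG=Gs$ for all $s\in w(G)$. The second main theorem of \cite{L}, from which the first is derived there, says that all connected affine algebraic groups in characteristic zero have this property. We show that $G^\circ$ has it whenever the conditions of Theorem~\ref{mthm:main} hold (Theorem~\ref{thm:decomposition}). The general statement, however, does not survive.

\begin{mthm}\label{mthm:example}
Over every local field $k$ of positive characteristic, there is a smooth connected unipotent group $\mathbf G$ of dimension three such that $\mathbf G(k)$ is not compactification-centric.
\end{mthm}

We therefore need a different route to Theorem~\ref{mthm:main}. Levi decompositions and the exponential map are also unavailable, and closed normal subgroups can be far from algebraic. For instance, if $k^\times$ acts on $k$ through $p$th powers, then $k^p$ is normal in $k\rtimes k^\times$.

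We first produce polynomial curves in the stabiliser of a point of $w(G)$ by rescaling commutators. Using Pontryagin duality and a contracting element of the group ring, we then show that a curve in the unipotent radical gives a normal subgroup that is algebraic over some subfield $k^{p^n}$. After dividing by a maximal such subgroup, we conclude with the Cartan decomposition of quasi-reductive groups.

\section{Preliminaries}

Topological groups are Hausdorff, and unitary representations are strongly continuous. A \emph{family} $(x_i)$ is indexed by a set carrying an ultrafilter, and limits and boundedness refer to that ultrafilter. Thus a family in a locally compact space either converges or tends to infinity. A family in $G$ \emph{converges modulo} a closed normal subgroup $N$ if its image in $G/N$ converges.

\subsection{The WAP compactification}

Let $G$ be locally compact. The spectrum $w(G)$ of $\WAP(G)$ is a compact semitopological semigroup containing $G$ as a dense open subgroup. Its multiplication is jointly continuous on $G\times w(G)$ and on $w(G)\times G$. Continuous homomorphisms from $G$ to compact semitopological semigroups extend to $w(G)$; see \cite{Ruppert}. In particular, a closed normal subgroup $N$ gives a morphism $q_N\colon w(G)\to w(G/N)$. We write $F_R(s)=\{g\in G:sg=s\}$. The next lemma appears in \cite[Lemmas~2.3 and~5.4]{L}.

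\begin{lemma}\label{lem:quotient}
If $q_N(s)=gN$ with $g\in G$, then $s\in g\overline N$. The map $q_N$ is injective on $\{s:N\leq F_R(s)\}$.
\end{lemma}

\begin{proof}
If $g_i\to s$ and $g_iN\to gN$, write $g_i=h_in_i$ with $(h_i)$ convergent and $n_i\in N$, and use joint continuity.

Let $f\in\WAP(G)$. By the Ryll-Nardzewski theorem, the closed convex hull of the right $N$-translates of $f$ contains an $N$-invariant function $f'$, which comes from $\WAP(G/N)$. If $N\leq F_R(s)$, then $f(s)=f'(s)$, and this value depends only on $q_N(s)$.
\end{proof}

\subsection{Algebraic groups}

Let $k$ be a local field of characteristic $p\geq0$. By a $k$-group we mean a smooth affine one. Groups are written in boldface, and their rational points in the corresponding italic letters. We use the following facts.

\smallskip\noindent\textbf{(A1)} The Zariski closure of a subgroup of $G$ is a smooth $k$-subgroup. (So smoothness is no restriction in Theorem~\ref{mthm:main}.) If $\mathbf G$ is connected, every nonempty open subset of $G$ is Zariski dense. In particular, a $k$-subgroup normalised by $G$ is then normal.

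\smallskip\noindent\textbf{(A2)} For a $k$-homomorphism $f\colon\mathbf G\to\mathbf H$, the group $f(G)$ is closed in $H$ and the map $G\to f(G)$ is open \cite[Proposition~3.2]{BL}.

\smallskip\noindent\textbf{(A3)} A connected unipotent group is \emph{split} if it is an iterated extension of copies of $\mathbf G_a$. Quotients and extensions of split groups are split, and a nontrivial split group has a noncompact group of points. If $\mathbf N\lhd\mathbf G$ is split, then $(\mathbf G/\mathbf N)(k)=G/N$. A connected unipotent group $\mathbf U$ has a largest split subgroup $\mathbf U_s$. It is normal, and $\mathbf U/\mathbf U_s$ is \emph{wound}: it receives no nonconstant $k$-morphism from $\mathbb A^1$ \cite[Theorem~B.3.4]{CGP}. Wound groups have compact groups of points \cite[VI.1]{Oesterle}. A commutative split group, killed by $p$ if $p>0$, is a \emph{vector group}, that is, a power of $\mathbf G_a$ \cite[\S B.1]{CGP}.

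It follows that a unipotent group generated by images of affine spaces passing through $1$ is split. Hence the derived series of a split group, refined by the images of multiplication by powers of $p$, is a filtration by split subgroups stable under all $k$-automorphisms. Its successive quotients are vector groups, which we call the \emph{layers}.

\smallskip\noindent\textbf{(A4)} Put $k_n=k^{p^n}$ if $p>0$, and $k_n=k$ otherwise. This is a local field over which $k$ is finite. The Weil restriction $\Res_n\mathbf G$ from $k$ to $k_n$ has the same topological group of points and the same Lie algebra as $\mathbf G$. Weil restriction preserves smoothness, connectedness of smooth groups, exact sequences of smooth groups, and split unipotent groups \cite[\S A.5]{CGP}. A set of $k$-points of an affine variety is \emph{$k_n$-closed} if it is defined by polynomial equations over $k_n$ in the Weil restriction.

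\smallskip\noindent\textbf{(A5)} Let $\mathbf A$ be a split torus in a connected group $\mathbf G$. To a nonzero weight $\alpha$ of $\mathbf A$ on $\Lie\mathbf G$ there corresponds a split unipotent root group $\mathbf U_\alpha$, whose Lie algebra is the sum of the weight spaces for the positive integer multiples of $\alpha$. If $\alpha,\beta$ are linearly independent and no $a\alpha+b\beta$ with integers $a,b>0$ is a weight, then $\mathbf U_\alpha$ and $\mathbf U_\beta$ commute. For a cocharacter $\lambda$ of $\mathbf A$, the groups $U_\alpha$ with $\langle\alpha,\lambda\rangle>0$ generate the group of points of a $k$-subgroup $\mathbf U(\lambda)$. It is normalised by the centraliser $Z_{\mathbf G}(\lambda)$, and multiplication
\[
 \mathbf U(-\lambda)\times Z_{\mathbf G}(\lambda)\times\mathbf U(\lambda)\longrightarrow\mathbf G
\]
is an open immersion \cite[\S\S2.1 and~3.3]{CGP}. If $a_i\in A$ and $|\alpha(a_i)|\to0$, then $a_iua_i^{-1}\to1$ for every $u\in U_\alpha$, as one sees from the weights of $\mathbf A$ on $k[\mathbf U_\alpha]$.

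\smallskip\noindent\textbf{(A6)} A connected group $\mathbf H$ is \emph{quasi-reductive} if its split unipotent radical is trivial. Let $\mathbf A$ be a maximal split torus of such a group. The nonzero weights of $\mathbf A$ on $\Lie\mathbf H$ form a root system with coroots $\alpha^\vee$. The reflection in $\alpha$ is induced by an element $n_\alpha\in\langle U_\alpha,U_{-\alpha}\rangle$ normalising $\mathbf A$ \cite[Theorem~C.2.15 and Proposition~C.2.24]{CGP}. Moreover,
\[
 H=\Omega A\Omega\qquad\text{for some compact }\Omega\subseteq H.
\]
In characteristic zero this is the classical Cartan decomposition. In general it is due to Solleveld \cite[Theorem~5]{Solleveld}, the centraliser of $A$ in $H$ being compact modulo $A$; see also \cite{Lourenco}.

\section{The Mautner phenomenon}

\subsection{Polynomial curves}

We begin with a substitute for the exponential map. It is modelled on the polynomial divergence arguments of unipotent dynamics, as in \cite{MT}.

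\begin{lemma}\label{lem:rescale}
Let $\mathbf H$ be a connected $k$-group, $E$ a finite-dimensional vector space, and $\mathcal E$ a finite-dimensional space of morphisms $\mathbf H\to E$ vanishing at $1$. If $\phi_i\to\infty$ in $\mathcal E$, there is a nonzero polynomial map $P\colon k\to E$ with $P(0)=0$, each value of which has the form $\lim\phi_i(t_i)$ with $t_i\to1$ in $H$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an analytic chart from a neighbourhood of $0\in k^d$ to $H$, with $\gamma(0)=1$. Expand $\phi\circ\gamma=\sum_{m\geq1}\phi^{(m)}$ in homogeneous polynomials. By (A1) and finite-dimensionality, there is $D$ such that $\|\phi\|=\max_{m\leq D}\|\phi^{(m)}\|$ is a norm on $\mathcal E$. For small $y$,
\[
 \phi(\gamma(y))=\sum_{m\leq D}\phi^{(m)}(y)+O\bigl(\|\phi\|\,\|y\|^{D+1}\bigr),
\]
uniformly in $\phi\in\mathcal E$. Fix $\varpi\in k$ with $0<|\varpi|<1$, and choose powers $\varepsilon_i$ of $\varpi$ such that
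\[
 1\leq\max_{m\leq D}|\varepsilon_i|^m\|\phi_i^{(m)}\|\leq|\varpi|^{-D}.
\]
Then $\varepsilon_i\to0$ and $|\varepsilon_i|^{D+1}\|\phi_i\|\to0$. Hence $y\mapsto\phi_i(\gamma(\varepsilon_iy))$ converges pointwise to a nonzero polynomial map on $k^d$ without constant term. Restrict it to a suitable line.
\end{proof}

A \emph{curve} in a subset $X\subseteq G$ will mean a nonconstant $k$-morphism $P\colon\mathbb A^1\to\mathbf G$ with $P(0)=1$ and $P(k)\subseteq X$. We fix an embedding $\mathbf G\leq\SL_m$, so that $G$ is closed in $\Mat_m(k)$, and take linear spans in $\Mat_m(k)$.

\begin{cor}\label{cor:curve}
Let $\mathbf H\leq\mathbf G$ be connected and let $(g_i)$ be a family in $G$. Suppose that the linear maps $X\mapsto g_i^{-1}Xg_i$, restricted to $\spn H$, are unbounded. Then there is a curve in $G$, each value of which has the form
\[
 \lim g_i^{-1}t_ig_it_i^{-1}=\lim g_i^{-1}t_ig_i,\qquad t_i\to1\text{ in }H.
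\]
\end{cor}

\begin{proof}
A linear map $T\colon\spn H\to\Mat_m(k)$ is determined by the morphism $t\mapsto T(t)t^{-1}$. So Lemma~\ref{lem:rescale} applies to $\phi_i(t)=g_i^{-1}tg_it^{-1}-1$, and $1+P$ is the required curve.
\end{proof}

\subsection{Minimality}

\begin{lemma}\label{lem:bohr}
Let $Q$ be a second countable locally compact group and $Q^\circ$ an open normal subgroup of finite index. If $Z=Z(Q^\circ)$ is noncompact, then $Q$ is neither sealed nor minimal.
\end{lemma}

\begin{proof}
The map $\beta\colon Z\to bZ$ to the Bohr compactification is injective with dense image. By the open mapping theorem it is not surjective. The group $Q$ acts on $bZ$ through the finite group $Q/Q^\circ$, and $\Delta=\{(\beta(z)^{-1},z):z\in Z\}$ is a closed normal subgroup of $bZ\rtimes Q$. The map $Q\to(bZ\rtimes Q)/\Delta$ is injective, and its image is dense and proper. It is not a topological embedding, since locally compact subgroups are closed.
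\end{proof}

\begin{proofof}{Theorem~\ref{mthm:minimal}}
Necessity is Lemma~\ref{lem:bohr}. Suppose that $Z(G^\circ)$ is compact, and let $g_i\to1$ in a coarser Hausdorff group topology $\tau$. It suffices to show that $(g_i)$ converges in $G$, as the limit must then be $1$.

Otherwise some coordinate $(g_{i,v})$ tends to infinity in $G_v$. The conjugation representation $\rho$ of $G_v$ on $\spn G_v^\circ$ has compact kernel, so it is proper by (A2). After replacing $g_i$ by $g_i^{-1}$ if necessary, the operators $\rho(g_{i,v}^{-1})$ are therefore unbounded. Corollary~\ref{cor:curve} gives $t_i\to1$ in $G_v$ with $g_i^{-1}t_ig_i\to h\neq1$. But $g_i^{-1}t_ig_i\to1$ in $\tau$, a contradiction.
\end{proofof}

\subsection{Saturated subgroups}

The next definition lets us treat kernels of homomorphisms and stabilisers in $w(G)$ together. Here $G$ is any locally compact group. A \emph{length} on $G$ is a continuous function $\ell\colon G\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. Lengths on semisimple groups were studied by Cornulier \cite{Cornulier}.

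\begin{definition}
A subgroup $F\leq G$ is \emph{saturated} if it is the common zero set of a collection of lengths. It \emph{absorbs} a family $(g_i)$ if the following holds for every closed normal subgroup $N$ of $G$ contained in $F$: whenever $t_i\to1$ in $G/N$ and $g_i^{-1}t_ig_i$ converges in $G/N$, the limit lies in $F/N$.
\end{definition}

Both notions pass to the quotient by such a subgroup $N$. Conjugates of saturated subgroups are saturated. If $F$ absorbs $(c_ig_ic_i')$, where $(c_i)$ converges and $c_i'\to c'$, then $c'Fc'^{-1}$ absorbs $(g_i)$.

\begin{lemma}\label{lem:saturated}
\leavevmode
\begin{enumerate}
\item A saturated subgroup absorbs every family of its own elements.
\item The kernel of a continuous homomorphism $f$ from $G$ to a topological group is saturated, and absorbs every family with $f(g_i)\to1$.
\item If $g_i\to s\in w(G)$, then $F_R(s)$ is saturated and absorbs $(g_i)$.
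\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a length vanishing on $F$ descends to $G/N$, and $\ell(g_i^{-1}t_ig_i)\leq\ell(t_i)\to0$. For (2), the lengths on a Hausdorff group have no common zero except $1$, by the Birkhoff--Kakutani construction. Absorption follows by applying $f$.

For (3), each $f\in C(w(G))$ gives a length $g\mapsto\sup_{h\in G}|f(sgh)-f(sh)|$, and the common zero set of these lengths is $F_R(s)$. Let $N\leq F_R(s)$ be closed and normal in $G$, and suppose that $t_i\to1$ and $g_i^{-1}t_ig_i\to hN$ in $G/N$. Joint continuity, applied to $t_ig_i=g_i(g_i^{-1}t_ig_i)$, gives $q_N(s)=q_N(sh)$. Both $s$ and $sh$ are fixed by $N$ on the right, so $sh=s$ by Lemma~\ref{lem:quotient}.
\end{proof}

\section{Saturated subgroups of algebraic groups}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:absorb}
Let $G=G^\circ$ be as in Theorem~\ref{mthm:main}, and assume condition~(5).
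\begin{enumerate}
\item If a saturated subgroup $F$ absorbs $(g_i)$, then $(g_i)$ converges modulo a closed normal subgroup of $G$ contained in $F$.
\item If $N_1\leq N_2\leq\cdots$ are closed normal subgroups of $G$, then $N_{m+1}/N_m$ is compact for all large $m$.
\end{enumerate}
\end{theorem}

Until the final proof of the section, we work with one local field $k$, of characteristic $p\geq0$, and one $k$-group $\mathbf G$.

\subsection{Actions on vector groups}

Let $\mathbf G$ act by automorphisms on a vector group $\mathbf V$. If $p=0$, the action is linear, and we put $E=V$. If $p>0$, the translates of the coordinate functions span a finite-dimensional space of additive functions on $\mathbf V$, and we let $E$ be its dual. Evaluation embeds $\mathbf V$ equivariantly as a closed subgroup of the representation $E$. The set $V$ spans $E$, and $\Lie\mathbf V$ is a submodule of $E$.

\begin{lemma}\label{lem:ring}
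If $p>0$, there are $g_1,\dots,g_m\in G^\circ$ such that $x=\sum_l(g_l-1)\in\End(E)$ is invertible on every nontrivial $G^\circ$-composition factor of $E$, and $x^n\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $M$ be such a factor, and let $\Lambda\subseteq\End(M)$ be the subring generated by $G^\circ$. Its $k$-span is a simple algebra, so $\Lambda$ is a prime ring satisfying a polynomial identity. By Rowen's theorem \cite{Rowen}, every nonzero ideal of such a ring contains a nonzero central element. The sums of elements $g-1$ form a nonzero ideal of $\Lambda$. By Schur's lemma, one of these sums is therefore invertible on $M$.

Terms with $g_l=1$ may be added freely. So for large $m$, invertibility on each nontrivial factor is a nonempty Zariski-open condition on $(g_1,\dots,g_m)$. By (A1), all these conditions can be met with the $g_l$ arbitrarily close to $1$, and then $\|x\|<1$.
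\end{proof}

\begin{lemma}\label{lem:vector}
\leavevmode
\begin{enumerate}
\item Suppose that $\Lie\mathbf V$ has no trivial $G^\circ$-composition factor. Then $G^\circ$ fixes no nonzero element of $V$. If $p>0$, the operator $x$ of Lemma~\ref{lem:ring} is invertible on $E$, and $xV=V$.
\item Otherwise there are $G$-invariant split subgroups $\mathbf V''\subsetneq\mathbf V'$ of $\mathbf V$ such that $G^\circ$ acts trivially on $\mathbf V'/\mathbf V''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(E_j)$ be an increasing composition series of the $G$-module $E$. By Clifford's theorem, $G^\circ$ acts trivially on any $E_j/E_{j-1}$ having a trivial $G^\circ$-composition factor. If $p=0$, both assertions are now clear, so let $p>0$. Note that $x\mathbf V\subseteq\mathbf V$.

In case (1), $x$ is invertible on $\Lie\mathbf V$, so $x\mathbf V=\mathbf V$. As $\mathbf V$ spans $E$, the operator $x$ is invertible on $E$, and hence $xV=V$. Since $x$ kills every $G^\circ$-fixed vector, there are no nonzero ones.

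In case (2), write $E=E'\oplus E''$ with $x$ nilpotent on $E'$ and invertible on $E''$, and let $e',e''$ be the projections. The connected group $e''\mathbf V$ is stable under $x$, so $xe''\mathbf V=e''\mathbf V$ by dimension. For large $n$,
\[
 e''\mathbf V=x^ne''\mathbf V=x^n\mathbf V\subseteq\mathbf V.
\]
Thus $e'\mathbf V$ is a split subgroup of $\mathbf V$. It is nonzero, because $x$ is not invertible on $\Lie\mathbf V$. Take $j$ minimal with $e'\mathbf V\subseteq E_j$. Then $x$ is not invertible on $E_j/E_{j-1}$, so $G^\circ$ acts trivially on this quotient. Let $\mathbf V'$ and $\mathbf V''$ be the largest split subgroups of $\mathbf V\cap E_j$ and $\mathbf V\cap E_{j-1}$. They are $G$-invariant, and only the first contains $e'\mathbf V$. For $g\in G^\circ$, the group $(g-1)\mathbf V'$ is split and lies in $\mathbf V\cap E_{j-1}$, hence in $\mathbf V''$.
\end{proof}

Let $p>0$ and let $E$ be any finite-dimensional vector space. Write $\mathcal P_d(E)$ for the group of additive polynomial maps
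\[
 f\colon k\to E,\qquad f(y)=\sum_{j=0}^dy^{p^j}e_j,
\]
identified with $E^{d+1}$ through the coefficients. We make it a $k$-vector space by \emph{precomposition}: $(f\cdot c)(y)=f(cy)$. For any additive subgroup $N\leq E$, the set $\mathcal P_d(N)$ of maps with values in $N$ is then a subspace. If $p=0$, we use the same notation with $d=0$, for linear maps.

\begin{lemma}\label{lem:closed}
The space $\mathcal P_d(E)$ is finite-dimensional, and its vector space topology is the topology of $E^{d+1}$. Every subspace of $\mathcal P_d(E)$ is $k_d$-closed in $E^{d+1}$.
\end{lemma}

\begin{proof}
We may assume $p>0$. For each $j$, choose a basis $(b_{jl})_l$ of $E$ over $k_j$ and write $e_j=\sum_lc_{jl}^{p^j}b_{jl}$ with $c_{jl}\in k$. The $c_{jl}$ are linear coordinates on $\mathcal P_d(E)$, which proves the first assertion. A linear equation $\sum a_{jl}c_{jl}=0$ is equivalent to
\[
 \sum a_{jl}^{p^d}\bigl(c_{jl}^{p^j}\bigr)^{p^{d-j}}=0.
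\]
Since $e_j\mapsto c_{jl}^{p^j}$ is $k_d$-linear, this is a system of polynomial equations over $k_d$.
\end{proof}

The image of an additive polynomial need not be $k_n$-closed for any $n$: the image of $y\mapsto y^p-y$ is a proper open subgroup of $k$. A contraction rules this out.

\begin{lemma}\label{lem:duality}
Let $p>0$, and let $x\in\GL(E)$ satisfy $x^m\to0$. Let $N\leq E$ be a closed subgroup with $xN\subseteq N$, topologically generated by the images of elements of $\mathcal P_d(E)$. Then, for some $n$, the group $N$ is the group of points of a split $k_n$-subgroup of $\Res_nE$.
\end{lemma}

\begin{proof}
We first claim that a $k_n$-closed subgroup $Y\leq E$ with $xY\subseteq Y$ is the group of points of a split $k_n$-subgroup. Let $\mathbf Y$ be its Zariski closure over $k_n$, and $\mathbf Y_s$ the largest split subgroup of $\mathbf Y$. The descending sequence $x^m\mathbf Y$ stabilises and $x$ is invertible, so $x\mathbf Y=\mathbf Y$ and $x\mathbf Y_s=\mathbf Y_s$. By (A3), $Y=B+Y_s$ with $B$ compact. Hence $Y=x^mB+Y_s$ for all $m$. As $Y_s$ is closed, $Y=Y_s$, proving the claim.

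Fix a nontrivial unitary character $\psi$ of $k$, and use it to identify $E^*$ with the Pontryagin dual of $E$. The annihilator of $N$ is
\[
 N^\perp=\{\xi\in E^*:\xi\circ f\in\mathcal P_d(\ker\psi)\text{ for all }f\in\mathcal P_d(N)\}.
\]
It is $k_d$-closed by Lemma~\ref{lem:closed}, and it is stable under the transpose of $x$. By the claim and (A3), it is the group of points of a vector group over $k_d$. Thus it is generated by the images of finitely many additive polynomial maps $Q\colon k_d\to E^*$ over $k_d$.

By duality, $N$ consists of those $e\in E$ for which every map $y\mapsto\langle Q(y),e\rangle$ takes values in $\ker\psi$. Apply Lemma~\ref{lem:closed} over the field $k_d$, with the $k_d$-vector space $k$ as target. It shows that $N$ is $k_n$-closed for some $n$. The claim now applies to $N$.
\end{proof}

\subsection{The unipotent radical}

From now on $\mathbf G$ is connected, with split unipotent radical $\mathbf R$, and satisfies
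\begin{equation}\label{eq:star}
 Z(G/R)\text{ is compact, and }\Lie\mathbf R\text{ has no trivial composition factor.}\tag{$*$}
\end{equation}

\begin{definition}
A subgroup $N\leq G$ is \emph{admissible} if, for some $n$, it is the group of points of a split unipotent normal $k_n$-subgroup $\mathbf N$ of $\Res_n\mathbf G$.
\end{definition}

\begin{lemma}\label{lem:admissible}
\leavevmode
\begin{enumerate}
\item An admissible subgroup $N=\mathbf N(k_n)$ lies in $R$. The $k_n$-group $(\Res_n\mathbf G)/\mathbf N$, whose group of points is $G/N$, satisfies \eqref{eq:star}. The preimages of its admissible subgroups are admissible in $G$.
\item Admissible subgroups satisfy the ascending chain condition.
\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions are clear if $p=0$, so let $p>0$.

(1) By adjunction, the inclusion of $\mathbf N$ gives a $k$-homomorphism $\mathbf N_k\to\mathbf G$. Its image is split and is the Zariski closure of $N$. It is therefore normal, and lies in $\mathbf R$. So the split unipotent radical of $(\Res_n\mathbf G)/\mathbf N$ is $(\Res_n\mathbf R)/\mathbf N$, and the quotient by it has group of points $G/R$. A nontrivial irreducible $k[G]$-module is the sum of the scalar multiples of any one of its irreducible $k_n[G]$-submodules, so it has no trivial composition factor over $k_n$. This proves \eqref{eq:star} for the quotient. The last assertion follows from (A3) and (A4).

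(2) Let $(\mathbf R^{(j)})$ be the increasing filtration of $\mathbf R$ from (A3), with layers $\mathbf V_j=\mathbf R^{(j)}/\mathbf R^{(j-1)}$. By Lemma~\ref{lem:vector}(1), $V_j$ is a topological vector space over $\kappa=\mathbb F_p(\!(X)\!)$, with $X$ acting as the operator $x$ attached to $\mathbf V_j$. Being locally compact, it is finite-dimensional.

For admissible $N$, let $N^{(j)}$ be the image of $N\cap R^{(j)}$ in $V_j$. It is $G$-invariant, and it is closed by (A2) applied over some $k_n$. Hence it is a closed $\mathbb F_p[\![X]\!]$-submodule. Such a submodule is compact modulo its largest $\kappa$-subspace. Denote the dimension of that subspace by $d_j(N)$.

Suppose that $N\leq N'$ are admissible and $d_j(N)=d_j(N')$ for all $j$. Then each $N'^{(j)}/N^{(j)}$ is compact. By (A2) and induction on $j$, so is each $(N'\cap R^{(j)})/(N\cap R^{(j)})$. Thus $N'/N$ is compact. It is also the group of points of a split group over some $k_n$, so it is trivial. Hence the bounded integer $\sum_jd_j(N)$ increases along strict inclusions.
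\end{proof}

\begin{prop}\label{prop:unipotent}
Let $F\leq G$ be saturated. If there is a curve in $F\cap R$, then $F$ contains a nontrivial admissible subgroup.
\end{prop}

\begin{proof}
Choose a curve $P$ in $F\cap R$ lying as deep as possible in the lower central series of $\mathbf R$. We claim that $P(k)$ centralises $R$. Otherwise conjugation by $P(y)^{-1}$ on $\spn R$ is a nonconstant polynomial in $y$. Apply Corollary~\ref{cor:curve} with $\mathbf H=\mathbf R$ and $g_i=P(y_i)$, where $y_i\to\infty$. The resulting curve lies in $F$ by Lemma~\ref{lem:saturated}(1). Its values are limits of commutators, so it lies in the next term of the series, a contradiction.

If $p>0$, replace $P$ by a suitable $p$-power, so that its values are killed by $p$. The Zariski closure $\mathbf V$ of the group generated by the $G$-conjugates of $P(k)$ is then a normal vector subgroup of $\mathbf G$ contained in $\mathbf R$, by (A3). Embed it in a representation $E$ as above, and write it additively.

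Take a nonzero polynomial map $f\colon k\to F\cap V$ with $f(0)=0$ and of least degree. For $c\in k$, the map $y\mapsto f(y+c)-f(y)-f(c)$ has the same properties and smaller degree, unless it is zero. Thus $f$ is additive, and
\[
 \mathcal P=\mathcal P_d(F\cap V)\neq0
\]
for some $d$.

The group $G$ acts linearly on $\mathcal P_d(E)$ by postcomposition. We show that the stabiliser of $\mathcal P$ is open, adapting the rescaling argument of \cite[Lemma~4.9]{L}. Otherwise there are a sequence $t_n\to1$ and a basis element $f$ of $\mathcal P$ such that
\[
 t_nf=f_n+h_n,\qquad f_n\in\mathcal P,\quad 0\neq h_n\in\mathcal Q,
\]
where $\mathcal Q$ is a fixed complement of $\mathcal P$. Passing to a subsequence, choose $c_n\in k^\times$ with $h_n\cdot c_n\to h\in\mathcal Q\setminus\{0\}$. For $y\in k$, the element
\[
 h_n(c_ny)=t_nf(c_ny)-f_n(c_ny)
\]
belongs to $V$. Every length $\ell$ vanishing on $F$ is at most $2\ell(t_n)$ on it, since $f(c_ny)$ and $f_n(c_ny)$ lie in $F$. Hence $h(y)\in F\cap V$ for all $y$, so $h\in\mathcal P$, a contradiction.

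The stabiliser of $\mathcal P$ is also $k_d$-closed, by Lemma~\ref{lem:closed}. It equals $G$ by (A1) and (A4). Thus the closed subgroup $N\leq F\cap V$ generated by the images of the elements of $\mathcal P$ is nontrivial and normal in $G$. If $p=0$, it is a subspace, and we are done. If $p>0$, it is stable under the operator $x$ of Lemma~\ref{lem:vector}(1). By Lemma~\ref{lem:duality}, $N=\mathbf N(k_n)$ with $\mathbf N$ split. Since $N$ is Zariski dense in $\mathbf N$, this group lies in $\Res_n\mathbf V$ and is normal in $\Res_n\mathbf G$.
\end{proof}

\subsection{The general case}

Let $\mathbf C$ be the identity component of the Zariski closure of the centraliser of $R$ in $G$. It is normal in $\mathbf G$. Its split unipotent radical $\mathbf Y$ is also normal in $\mathbf G$, so $\mathbf Y$ lies in $\mathbf R$ and is central in $\mathbf C$. Choose a split torus $\mathbf A\leq\mathbf C$ mapping isomorphically onto a maximal split torus of the quasi-reductive group $\mathbf C/\mathbf Y$.

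The torus $\mathbf A$ acts trivially on $\mathbf Y$ and on $\mathbf G/\mathbf C$. Therefore $\mathbf G$, $\mathbf C$ and $\mathbf C/\mathbf Y$ have the same set $\Phi$ of nonzero weights and the same root groups. By (A6), $\Phi$ is a root system. The elements $n_\alpha$ lift to $\langle U_\alpha,U_{-\alpha}\rangle\leq G$. The lifts normalise $\mathbf A\times\mathbf Y$, and hence $\mathbf A$.

A subtorus of $\mathbf A$ killed by all roots is central in $\mathbf G$ and embeds in $\mathbf G/\mathbf R$, so it is trivial by \eqref{eq:star}. Thus $\Phi$ spans the dual of $\mathfrak a=X_*(\mathbf A)\otimes\mathbb R$. Define a proper homomorphism $\nu\colon A\to\mathfrak a$ by $\langle\chi,\nu(a)\rangle=-\log|\chi(a)|$.

Let $\Phi_j$ be the irreducible components of $\Phi$, and let $C_j$ be the closed subgroup generated by the $U_\alpha$ with $\alpha\in\Phi_j$. Distinct $C_j$ commute, by (A5). For a cocharacter $\lambda$, let $M(\lambda)$ be the closed subgroup generated by $U(\lambda)$ and $U(-\lambda)$.

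\begin{lemma}\label{lem:roots}
The groups $M(\lambda)$ and $C_j$ are normal in $G$. A closed normal subgroup containing $U_\alpha$ for some $\alpha\in\Phi_j$ contains $C_j$. The group $\nu(A\cap C_j)$ contains a nonzero multiple of every coroot of $\Phi_j$.
\end{lemma}

\begin{proof}
The set $O=U(-\lambda)Z_G(\lambda)U(\lambda)$ normalises $M(\lambda)$. It is nonempty and Zariski open, so $G=OO$ by (A1). Hence $M(\lambda)$ is normal. Also $C_j=M(\lambda)$ for a generic $\lambda$ in the span of the coroots of $\Phi_j$.

Let $M$ be closed and normal, with $U_\alpha\leq M$. Then $M$ contains $U_{-\alpha}=n_\alpha U_\alpha n_\alpha^{-1}$, and hence $n_\alpha$. For $a\in A$ with $|\alpha(a)|\neq1$, it contains $h=an_\alpha a^{-1}n_\alpha^{-1}$, and $\nu(h)=\langle\alpha,\nu(a)\rangle\alpha^\vee\neq0$. If $\langle\beta,\alpha^\vee\rangle\neq0$, then $h$ or $h^{-1}$ contracts $U_\beta$, so $U_\beta$ has trivial image in $G/M$. Irreducibility of $\Phi_j$ gives $C_j\leq M$. Taking $M=C_j$ proves the last assertion.
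\end{proof}

Every family $(a_i)$ in $A$ has a \emph{type}. By this we mean a cocharacter $\lambda$ such that, for $\alpha\in\Phi$,
\[
 \langle\alpha,\lambda\rangle>0\quad\Longleftrightarrow\quad|\alpha(a_i)|\to0.
\]
Indeed, consider the rational subspace of $\mathfrak a$ annihilated by the roots that are bounded on $(\nu(a_i))$. The family $(\nu(a_i))$ stays at bounded distance from it. So this subspace contains a point at which the other roots have the required signs, and hence an integral such point. By (A5), conjugation by $a_i$ contracts $U(\lambda)$, and conjugation by $a_i^{-1}$ contracts $U(-\lambda)$.

In the next three statements, $F$ is a saturated subgroup containing no nontrivial admissible subgroup. Its conjugates have the same property. By Proposition~\ref{prop:unipotent}, there is no curve in $F\cap R$.

\begin{lemma}\label{lem:cartan}
If $F$ absorbs $(g_i)$, then $g_i=c_ia_ic_i'$ with $a_i\in A$ and with $(c_i)$, $(c_i')$ convergent in $G$.
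\end{lemma}

\begin{proof}
Let $\rho$ be the conjugation representation on $\spn R$. The operators $\rho(g_i^{-1})$ are bounded, since otherwise Corollary~\ref{cor:curve} would give a curve in $F\cap R$.

The determinant of $\rho$ is a character of the quasi-reductive group $\mathbf G/\mathbf R$. By \eqref{eq:star}, this group has no nontrivial central split torus, so its roots span the rational character space of a maximal split torus. The determinant is invariant under all reflections, and is therefore trivial on that torus. By the Cartan decomposition, the homomorphism $|\det\rho|$ is bounded, so it equals $1$. Thus $(\rho(g_i))$ converges in $\GL(\spn R)$.

The group $C$ has finite index in $\ker\rho$, so $(g_i)$ converges modulo $C$ by (A2). Applying (A6) to $\mathbf C/\mathbf Y$, we obtain
\[
 g_i=c_ia_iy_ic_i',\qquad a_i\in A,\quad y_i\in Y,
\]
with $(c_i)$ and $(c_i')$ convergent. A conjugate $F'$ of $F$ absorbs $(a_iy_i)$. It remains to show that $(y_i)$ converges.

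Let $\mathbf D$ be the centraliser of $\mathbf A$ in $\mathbf G$, a smooth connected group. For $t\in D$,
\[
 (a_iy_i)^{-1}t(a_iy_i)t^{-1}=y_i^{-1}ty_it^{-1}\in R.
\]
As there is no curve in $F'\cap R$, Corollary~\ref{cor:curve} shows that conjugation by $y_i^{-1}$ is bounded on $\spn D$. It is trivial on $C$. Since $\mathbf A$ acts trivially on $\mathbf G/\mathbf C$, we have $\mathbf G=\mathbf C\mathbf D$, so $CD$ spans $\spn G$. Hence conjugation by $y_i^{-1}$ is bounded on $\spn G$. These operators are unipotent, so they converge in $\GL(\spn G)$. Finally, $R\cap Z(G)$ is trivial, by Lemma~\ref{lem:vector}(1) applied to the layers of $\mathbf R$. Thus $Y$ acts faithfully on $\spn G$, and $(y_i)$ converges by (A2).
\end{proof}

The next proof uses the zig-zag argument of Bader and Gelander \cite{BG}.

\begin{lemma}\label{lem:zigzag}
If $U_\alpha\leq F$ for some $\alpha\in\Phi_j$, then $C_j\leq F$.
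\end{lemma}

\begin{proof}
Choose $f_i\to\infty$ in $U_\alpha$. By Lemmas~\ref{lem:saturated}(1) and~\ref{lem:cartan}, $f_i=c_ia_ic_i'$ with $c_i\to c$, $c_i'\to c'$ and $a_i\to\infty$ in $A$. Let $\lambda\neq0$ be a type of $(a_i)$. For $l\neq j$, the element $f_i$ centralises the normal subgroup $C_l$. So $a_i$ acts on $C_l$ as $(c_i'c_i)^{-1}$ does, and contracts no nontrivial element of it. Hence $\lambda$ vanishes on $\Phi_l$ for all $l\neq j$, and does not vanish on $\Phi_j$. By Lemma~\ref{lem:roots}, $C_j\leq M(\lambda)$.

Let $\ell$ be a length vanishing on $F$, and put $\ell'(g)=\ell(cgc^{-1})$. We have $\varepsilon_i\coloneqq\ell(ca_ic')\to0$. Fix an index $m$ and put $b_i=a_ia_m^{-1}$. Since $cb_ic^{-1}=(ca_ic')(ca_mc')^{-1}$, we have $\ell'(b_i)\leq\varepsilon_i+\varepsilon_m$. For $u\in U(\lambda)$ we have $b_iub_i^{-1}\to1$, and therefore
\[
 \ell'(u)\leq\lim_i\bigl(2\ell'(b_i)+\ell'(b_iub_i^{-1})\bigr)\leq2\varepsilon_m.
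\]
As $m$ is arbitrary, $\ell'(u)=0$. The same holds for $u\in U(-\lambda)$, using $b_i^{-1}ub_i\to1$. Hence $F$ contains $cM(\lambda)c^{-1}=M(\lambda)$.
\end{proof}

\begin{prop}\label{prop:reductive}
Let $M_F$ be the closed normal subgroup generated by those $C_j$ that lie in $F$. Every family absorbed by $F$ converges modulo $M_F$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cartan}, after conjugating $F$ we may assume that the family $(a_i)$ lies in $A$. Let $\lambda$ be a type. For $u\in U(\lambda)$, we have $t_i=a_iua_i^{-1}\to1$ and $a_i^{-1}t_ia_i=u$. Thus $U(\lambda)\leq F$. Let $J$ be the set of $j$ such that $\lambda$ does not vanish on $\Phi_j$. By Lemma~\ref{lem:zigzag}, $C_j\leq M_F$ for $j\in J$.

The roots of the other components are bounded on $(\nu(a_i))$. So this family stays at bounded distance from the span of the coroots of the $\Phi_j$ with $j\in J$. By Lemma~\ref{lem:roots}, $\nu(A\cap M_F)$ contains a lattice in that span. Since $\nu$ is proper, $(a_i)$ converges modulo $M_F$.
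\end{proof}

\begin{proofof}{Theorem~\ref{thm:absorb}}
Suppose first that there is one factor. For (1), Lemma~\ref{lem:admissible} gives a maximal admissible subgroup $N\leq F$, and allows us to replace $G$ by $G/N$. Then $F$ contains no nontrivial admissible subgroup, and Proposition~\ref{prop:reductive} applies.

For (2), choose $N$ maximal among the admissible subgroups contained in some $N_m$. Discard finitely many terms and divide by $N$. Each $N_m$ is saturated and absorbs every family of its elements, by Lemma~\ref{lem:saturated}. So $N_m/M_{N_m}$ is compact by Proposition~\ref{prop:reductive}. There are finitely many $C_j$, so the increasing sequence $M_{N_m}$ is eventually constant. This proves (2).

Now let $G=\prod_vG_v$. If $F$ is saturated and absorbs $(g_i)$, then $F\cap G_v$ is saturated in $G_v$ and absorbs the $v$th coordinates of $(g_i)$. Applying (1) to each factor, we find that $(g_i)$ converges modulo a product of closed normal subgroups of the $G_v$, all contained in $F$. This proves (1). It also shows that every closed normal subgroup $N$ is compact modulo $\prod_v(N\cap G_v)$. So (2) follows from the case of one factor.
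\end{proofof}

\section{WAP compactifications and harmonic analysis}

In the first three subsections, $G=G^\circ$ is as in Theorem~\ref{mthm:main} and satisfies condition~(5).

\subsection{The structure of the WAP compactification}

For $s\in w(G)$, let $N_s$ be the largest normal subgroup of $G$ contained in $F_R(s)$. It is closed. The next theorem extends the orbit decomposition in \cite[Theorem~5.2]{L}.

\begin{theorem}\label{thm:decomposition}
For every $s\in w(G)$, we have $q_{N_s}(s)\in G/N_s$, and $s=ge$ with $g\in G$ and $e$ a central idempotent. In particular, $G$ is compactification-centric.
\end{theorem}

\begin{proof}
Put $N=N_s$ and choose a family $g_i\to s$. By Lemma~\ref{lem:saturated}(3) and Theorem~\ref{thm:absorb}(1), it converges modulo $N$. Thus $q_N(s)=gN$ for some $g\in G$. By Lemma~\ref{lem:quotient}, $e=g^{-1}s$ lies in $\overline N$. Since $eN=\{e\}$, separate continuity gives $e^2=e$. For $h\in G$, the points $he$ and $eh$ are fixed by $N$ on the right and have the same image under $q_N$. They are therefore equal. Hence $e$ is central and $sG=Ge=Gs$.
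\end{proof}

\subsection{Closed images and the Eberlein property}

\begin{prop}\label{prop:eberlein}
The group $G$ is sealed and Eberlein.
\end{prop}

\begin{proof}
Let $f$ be a continuous homomorphism from $G$ to a topological group. If $f(g_i)\to1$, then $(g_i)$ converges modulo $\ker f$, by Lemma~\ref{lem:saturated}(2) and Theorem~\ref{thm:absorb}(1). The limit is necessarily trivial. Thus $G/\ker f\to f(G)$ is a homeomorphism. The group $f(G)$ is then locally compact, hence closed.

For each closed normal subgroup $N$, the coefficients of the regular representation of $G/N$ are dense in $C_0(G/N)$. By the Stone--Weierstrass theorem, it suffices to show that the algebras $C_0(G/N)$ together separate the points of $w(G)$. Suppose that they do not separate $s$ and $s'$, and put $N=N_s$, $N'=N_{s'}$. By Theorem~\ref{thm:decomposition},
\[
 q_N(s')=q_N(s)\in G/N,\qquad q_{N'}(s)=q_{N'}(s')\in G/N'.
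\]
The first relation gives $s'=g\sigma$ with $g\in G$ and $\sigma\in\overline N$. Then $s\sigma=s$ and $\sigma N'=\{\sigma\}$, so $sN'=\{s\}$. The second relation and Lemma~\ref{lem:quotient} now give $s=s'$.
\end{proof}

\subsection{Decomposition of unitary representations}

\begin{prop}\label{prop:mixing}
Every unitary representation of $G$ is a Hilbert direct sum of representations that are mixing modulo their kernels.
\end{prop}

\begin{proof}
By Zorn's lemma, it suffices to find one nonzero such subrepresentation in every nonzero representation $(\pi,\mathcal H)$. Put $N=\ker\pi$. If $\pi$ is not mixing modulo $N$, there is a family $(g_i)$ tending to infinity in $G/N$ with $\pi(g_i)\to T\neq0$ weakly. Let $s$ be its limit in $w(G)$. Then $T\pi(n)=T$ for $n\in N_s$. So the invariant subspace $\mathcal H^{N_s}$ contains the range of $T^*$, and is nonzero.

The kernel $N'$ of this subrepresentation contains $N$ and $N_s$. By Theorem~\ref{thm:decomposition}, $(g_i)$ converges modulo $N'$, so $N'/N$ is noncompact. We repeat the argument with the subrepresentation. By Theorem~\ref{thm:absorb}(2), the process stops after finitely many steps.
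\end{proof}

\subsection{The converse implications}

We return to an arbitrary group $G$ as in Theorem~\ref{mthm:main}.

\begin{lemma}\label{lem:failure}
If condition~(5) fails, then $G$ has a closed normal subgroup $N\leq G^\circ$ such that $Z(G^\circ/N)$ is noncompact.
\end{lemma}

\begin{proof}
It suffices to treat one factor. If $Z(G^\circ/R)$ is noncompact, take $N=R$. Otherwise Lemma~\ref{lem:vector}(2) applies to some layer of $\mathbf R$. Let $N$ be the preimage of $V''$ in $R$. Then $V'/V''$ is a noncompact closed central subgroup of $G^\circ/N$.
\end{proof}

The next proof follows \cite[\S5.4]{L}. We use Kronecker sets in place of the explicit measures constructed there, so as to cover an arbitrary centre.

\begin{lemma}\label{lem:centre}
Let $H$ be a second countable locally compact group having a quotient $Q$ whose centre $Z$ is noncompact. Then $H$ is not Eberlein, and some unitary representation of $H$ has no decomposition as in Theorem~\ref{mthm:main}(2).
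\end{lemma}

\begin{proof}
Quotients of locally compact Eberlein groups are Eberlein \cite[Lemma~5.11]{L}. Weakly almost periodic functions on a closed central subgroup extend to the whole group \cite[Theorem~1]{CR}. So if $H$ were Eberlein, $Z$ would be too. This is impossible for a noncompact locally compact abelian group \cite{Rudin59,Ramirez}.

The dual group $\widehat Z$ is not discrete. By \cite[Theorems~2.5.5 and~5.2.2]{Rudin62}, it contains a Cantor set $K$ that is a Kronecker set or a set of type $K_q$. In either case, for some $q\geq2$, every continuous function from $K$ to the group $\mu_q$ of $q$th roots of unity is a uniform limit of functions $\chi\mapsto\chi(z)$ with $z\in Z$. Identify $K$ with $\mu_q^{\mathbb N}$, and give it a product measure under which each coordinate has mean $1/2$. The operators of multiplication by the coordinates converge weakly to $\frac12I$ on $L^2(K)$. Hence $\frac12I$ lies in the weak closure of $\tau(Z)$, where $\tau$ is the representation of $Z$ on $L^2(K)$ by multiplication.

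Since $Z$ is central, the restriction of $\sigma=\operatorname{Ind}_Z^Q\tau$ to $Z$ is a multiple of $\tau$. Regard $\sigma$ as a representation of $H$. Then $\frac12I$ lies in the weak closure of the image of every subrepresentation of $\sigma$. For a representation that is finite-dimensional or mixing modulo its kernel, every operator in this closure is unitary or zero. So $\sigma$ has no nonzero subrepresentation of either kind.
\end{proof}

\begin{proofof}{Theorem~\ref{mthm:main}}
The subgroup $G^\circ$ is open and normal, of finite index. Restriction to $G^\circ$ and extension by zero preserve weakly almost periodic functions, by the double limit criterion. They also preserve matrix coefficients, by restriction and induction of representations. Decomposing a function along the cosets of $G^\circ$, we see that $G$ is Eberlein if and only if $G^\circ$ is. Also, $G$ is sealed if $G^\circ$ is.

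Thus (5) implies (1), (2) and (3), by Propositions~\ref{prop:eberlein} and~\ref{prop:mixing}. Each of (2) and (3) implies (4), by Lemma~\ref{lem:centre}. Lemma~\ref{lem:failure} shows that (4) implies (5). Together with Lemma~\ref{lem:bohr}, applied to $G/N$, it also shows that (1) implies (5).
\end{proofof}

\section{An algebraic group that is not compactification-centric}

The example is built from a wound form of the additive group, of the kind introduced by Rosenlicht; see \cite[Appendix~B]{CGP}.

Write $k=\mathbb F_q(\!(\varpi)\!)$ and $\mathcal O=\mathbb F_q[\![\varpi]\!]$, and put $r=q^2\geq4$. Let
\[
 \mathbf W=\{(x,y)\in\mathbf G_a^2:x=\varpi x^r+y^r\}.
\]
Over $\overline k$, the map $u\mapsto(u^r,u-\varpi^{1/r}u^r)$ is an isomorphism $\mathbf G_a\to\mathbf W$. So $\mathbf W$ is smooth and connected. For $w\in W$, write its first coordinate as $x(w)=\sum_mc_m(w)\varpi^m$. The defining equation gives
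\begin{equation}\label{eq:coefficients}
 c_{rm+1}=c_m\quad(m\in\mathbb Z),\qquad c_m=0\quad\text{if }m\not\equiv0,1\pmod r.
\end{equation}
For $m<0$ we have $rm+1<m$, so iteration gives $c_m=0$. Thus $x(w)\in\mathcal O$.

For $n\geq0$, put
\[
 \rho_n=\frac{r^n-1}{r-1},\qquad v_n=\varpi^{-\rho_n-2r^n}.
\]
Define an additive map $\theta\colon k\to\bigoplus_{j\geq0}\mathbb F_qe_j$ by letting the $j$th coordinate of $\theta(z)$ be the coefficient of $\varpi^{-2r^j}$ in $z$. Its kernel contains $\mathcal O$.

\begin{lemma}\label{lem:theta}
For $w\in W$ and $n\geq0$, we have $\theta(x(w)v_n)=c_0(w)e_n$.
\end{lemma}

\begin{proof}
The $j$th coordinate is $c_m(w)$, where $m=\rho_n+2r^n-2r^j$. Iterating \eqref{eq:coefficients} gives $c_{\rho_j+r^jl}=c_l$ for every $l\in\mathbb Z$. If $j=n$, then $m=\rho_n$, so $c_m=c_0$. If $j>n$, then $m<0$, so $c_m=0$. If $j<n$, then $m=\rho_j+r^jl$ with
\[
 l=\rho_{n-j}+2r^{n-j}-2\equiv-1\pmod r,
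\]
so $c_m=c_l=0$.
\end{proof}

\begin{proofof}{Theorem~\ref{mthm:example}}
Let $\mathbf G=\mathbf G_a^2\rtimes\mathbf W$, with the action
\[
 w(v,z)w^{-1}=(v,z+x(w)v).
\]
This is a smooth connected unipotent group of dimension three. Let $W_0=\{w\in W:c_0(w)=0\}$, and let $V_0\leq k$ be the additive group generated by $\mathcal O$ and the $v_n$. By Lemma~\ref{lem:theta}, $x(w)V_0\subseteq\ker\theta$ for $w\in W_0$. Hence
\[
 H=(V_0\times\ker\theta)\rtimes W_0
\]
is an open subgroup of $G$. It contains the elements $g_n=(v_n,0)$.

The point $w_1=(\sum_{n\geq0}\varpi^{\rho_n},1)$ belongs to $W$, and $c_0(w_1)=1$. For $m\neq n$,
\[
 w_1^{-1}g_m^{-1}g_nw_1=\bigl(v_n-v_m,\,-x(w_1)(v_n-v_m)\bigr)\notin H,
\]
since $\theta$ maps the second coordinate to $e_m-e_n$. Thus the cosets $g_nw_1H$ are pairwise distinct.

Let $\pi$ be the representation of $G$ on $\ell^2(G/H)$, and let $\delta$ be the unit vector at the coset $H$. The representation extends to a morphism $\widetilde\pi$ from $w(G)$ to the contractions, with the weak operator topology. Let $s\in w(G)$ be the limit of $(g_n)$ along a nonprincipal ultrafilter. Then
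\[
 \widetilde\pi(s)\delta=\delta,\qquad\widetilde\pi(sw_1)\delta=\lim_n\pi(g_nw_1)\delta=0,
\]
the last limit being weak. For every $g\in G$, however, $\widetilde\pi(gs)\delta=\pi(g)\delta\neq0$. Hence $sw_1\notin Gs$.
\end{proofof}

\begin{thebibliography}{99}

\bibitem{BG} U.~Bader and T.~Gelander, \emph{Equicontinuous actions of semisimple groups}, Groups Geom. Dyn. \textbf{11} (2017), 1003--1039.

\bibitem{BL} U.~Bader and E.~Leibtag, \emph{Homomorphic images of algebraic groups}, arXiv:2212.03055.

\bibitem{Chou} C.~Chou, \emph{Weakly almost periodic functions and Fourier--Stieltjes algebras of locally compact groups}, Trans. Amer. Math. Soc. \textbf{274} (1982), 141--157.

\bibitem{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem{Cornulier} Y.~Cornulier, \emph{On lengths on semisimple groups}, J. Topol. Anal. \textbf{1} (2009), 113--121.

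\bibitem{CR} M.~Cowling and P.~Rodway, \emph{Restrictions of certain function spaces to closed subgroups of locally compact groups}, Pacific J. Math. \textbf{80} (1979), 91--104.

\bibitem{HM} R.~E. Howe and C.~C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. \textbf{32} (1979), 72--96.

\bibitem{L} E.~Leibtag, \emph{Semigroup compactifications of algebraic groups}, arXiv:2404.09878, revised version.

\bibitem{Lourenco} J.~Louren\c{c}o, \emph{Th\'eorie de Bruhat--Tits pour les groupes quasi-r\'eductifs}, arXiv:2001.05362.

\bibitem{MT} G.~A. Margulis and G.~M. Tomanov, \emph{Invariant measures for actions of unipotent groups over local fields on homogeneous spaces}, Invent. Math. \textbf{116} (1994), 347--392.

\bibitem{Mayer} M.~Mayer, \emph{Asymptotics of matrix coefficients and closures of Fourier--Stieltjes algebras}, J. Funct. Anal. \textbf{143} (1997), 42--54.

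\bibitem{Oesterle} J.~Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. \textbf{78} (1984), 13--88.

\bibitem{Ramirez} D.~E. Ramirez, \emph{Weakly almost periodic functions and Fourier--Stieltjes transforms}, Proc. Amer. Math. Soc. \textbf{19} (1968), 1087--1088.

\bibitem{Rowen} L.~H. Rowen, \emph{Some results on the center of a ring with polynomial identity}, Bull. Amer. Math. Soc. \textbf{79} (1973), 219--223.

\bibitem{Rudin59} W.~Rudin, \emph{Weak almost periodic functions and Fourier--Stieltjes transforms}, Duke Math. J. \textbf{26} (1959), 215--220.

\bibitem{Rudin62} W.~Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem{Ruppert} W.~Ruppert, \emph{Compact semitopological semigroups: an intrinsic theory}, Lecture Notes in Math. 1079, Springer, 1984.

\bibitem{Solleveld} M.~Solleveld, \emph{Pseudo-reductive and quasi-reductive groups over non-archimedean local fields}, J. Algebra \textbf{510} (2018), 331--392.

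\bibitem{Veech} W.~A. Veech, \emph{Weakly almost periodic functions on semisimple Lie groups}, Monatsh. Math. \textbf{88} (1979), 55--68.

\end{thebibliography}
\end{document}
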